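# Finding a Largest Empty Box in Three Dimensions in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in an axis-parallel box in $\mathbb R^3$, we show how to find an axis-parallel sub-box of largest volume with no point in its interior in $O(n^2\log^7 n)$ deterministic time. The best earlier bound that we know of is $O(n^{2.5+o(1)})$, due to Chan. The main step computes a largest empty rectangle for every prefix of a sequence of points in the plane in near-linear total time.

## 1 Introduction

An *empty-region problem* asks for a largest region of a prescribed shape that avoids a given set of points. The case of axis-parallel boxes has been studied for forty years. The optimal volume is also known as the *dispersion* of the point set.

In the plane, the quadratic algorithm of Naamad, Lee and Hsu [14] was improved to $O(n\log^3 n)$ by Chazelle, Drysdale and Lee [5], to $O(n\log^2 n)$ by Aggarwal and Suri [2], and to $O(n\,2^{O(\log^* n)}\log n)$ expected time by Chan [4]. In three dimensions there can be $\Theta(n^3)$ maximal empty boxes [9, 12], and the early algorithms take cubic time in the worst case [7]. Chan [4] broke this barrier with an $O(n^{2.5+o(1)})$-time algorithm, and we know of no later improvement. In this paper we give a deterministic algorithm that takes $O(n^2\log^7 n)$ time.

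All boxes and rectangles below are axis-parallel. The input is a box $B$ and a set of $n$ points in $B$. A box contained in $B$ is *empty* if no input point lies in its interior. We compute one empty box of largest volume.

Once the heights of the bottom and top faces are fixed, the problem is planar. We fix only the bottom face, and solve the $n$ planar problems for the different top faces together in near-linear time. As a by-product, we obtain a largest empty rectangle for every prefix of a planar point sequence in $O(n\log^9 n)$ total time.

The method comes from the algorithm of Cabello, Das, Das and Mukherjee [3] for a largest triangle in a terrain. Their candidates are quadratically many pairs of segments. They group the pairs with a hereditary segment tree [6], in which the list of a node interacts with the lists of its descendants, and they search each group as a totally monotone matrix [1]. We build the tree on the height axis. A candidate now has four components, so we must handle several lists along a path of the tree at once. The new ingredient is that up to three lists can be combined at a cost that depends, up to logarithmic factors, only on the *shortest* list and on the number of queries.

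We do not prove that the exponent $2$ is optimal. We show in Section 5 that an exponent below $3/2$ would give a subcubic algorithm for finding a maximum-weight triangle in a graph.

## 2 Preliminaries

We work in the real RAM and make no general-position assumption. Each maximum is stored with a rectangle attaining it, and the maximum of an empty set is $-\infty$.

A matrix $M$ is *inverse Monge* if
$$M(i,j)+M(i',j')\ \ge\ M(i,j')+M(i',j)\qquad\text{whenever } i<i',\ j<j'.$$
Such a matrix is totally monotone. We use two published results.

* All column maxima of an $a\times b$ inverse Monge matrix can be found with $O(a+b)$ evaluations of entries and $O(a+b)$ additional time, by the SMAWK algorithm [1].
* A set of $k$ points in $\mathbb R^3$ can be preprocessed in $O(k\log k)$ time so that a point maximizing a query linear function is found in $O(\log k)$ time [8].

Most of the paper concerns the following planar problem. We are given a rectangle $R_0$ with the origin in its interior, and a sequence $p_1,\dots,p_n$ of points in $R_0$. We describe a rectangle $[-\ell,r]\times[-d,u]$ by its four *extents* $\ell,r,d,u\ge0$. Its area is $(\ell+r)(d+u)$.

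Let $U$ consist of $0$, the four extents of $R_0$, and the absolute values of all coordinates of the points. From now on, each extent ranges over the elements of $U$ that do not exceed the corresponding extent of $R_0$. An *interval* is a set of consecutive elements of $U$.

Assign each point to one closed quadrant containing it. The quadrants $1,2,3,4$ are associated with the pairs of extents
$$(r,u),\qquad(\ell,u),\qquad(\ell,d),\qquad(r,d),$$
respectively. For a *time* $t\in\{0,\dots,n\}$, let $F_i(t)$ be the set of values $(\xi,\eta)$ of the $i$th pair such that no point $p_j=(x,y)$ of quadrant $i$ with $j\le t$ has both $|x|<\xi$ and $|y|<\eta$. A rectangle is *free at time $t$* if its $i$th pair lies in $F_i(t)$ for every $i$.

Two facts follow from the definition.

* A rectangle that is free at time $t$ has none of $p_1,\dots,p_t$ in its interior.
* If the interior of a rectangle in $R_0$ contains the origin and none of $p_1,\dots,p_t$, then rounding its extents up to elements of $U$ gives a rectangle that is free at time $t$.

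Let $A_t$ be the largest area of a rectangle that is free at time $t$. The *prefix problem* is to compute $A_0,\dots,A_n$.

## 3 Known geometric observations

Splitting at medians and describing empty rectangles by four staircases are standard tools [2, 4, 5]. We include proofs of the versions that we need.

**Lemma 1.** *Suppose that the prefix problem can be solved in $O(n\log^c n)$ time. Then:*

*(a) a largest empty box in $\mathbb R^3$ can be found in $O(n^2\log^c n)$ time;*

*(b) for $n$ points given in order in a rectangle, a largest empty rectangle for every prefix can be found in $O(n\log^{c+2}n)$ total time.*

*Proof.* (a) Discard the points on the boundary of $B$. If none remain, return $B$.

First consider the boxes whose interior meets a given vertical line, which we take to be the $z$-axis. We may assume that the bottom height $z_0$ of such a box is the bottom of $B$ or the height of a point. For each such $z_0$, list the points strictly above $z_0$ by their heights $z_1\le\dots\le z_m$, and let $z_{m+1}$ be the top of $B$. Solve the prefix problem for their projections.

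For every $t$ we obtain an empty box of volume $A_t(z_{t+1}-z_0)$. Conversely, take an empty box of the kind considered, with height range $[z_0,z]$, and let $t$ be the number of points with height in $(z_0,z)$. Its cross-section has area at most $A_t$, and $z\le z_{t+1}$. Thus in $O(n^2\log^c n)$ time we find an empty box that is at least as large as every empty box whose interior meets the line.

Next consider the boxes whose interior meets a given plane $x=x_0$. Split $B$ at the median $y$-coordinate $y_0$ of the points. The interior of such a box meets the line $x=x_0,\ y=y_0$, or the box lies in one of the two parts. Each part has at most $n/2$ points in its interior. Recursing in the parts takes time $T_1(n)\le 2T_1(n/2)+O(n^2\log^c n)$.

Finally, splitting at the median $x$-coordinate solves the whole problem in time $T(n)\le2T(n/2)+T_1(n)+O(n)$. Both recurrences solve to $O(n^2\log^c n)$.

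(b) Use the same two recursions in the plane. A subproblem with $k$ points returns a step function of time with at most $k+1$ steps, and such functions are merged in linear time. Each recursion contributes a logarithmic factor. ∎

The set $F_i(t)$ is closed under decreasing either coordinate. Its maximal elements in the coordinatewise order are the *corners* of quadrant $i$ that are *alive* at time $t$. They form a staircase.

**Lemma 2.** *There are at most $2n+4$ corners over all quadrants and times. Each is alive during an interval of time. The corners and their intervals can be computed in $O(n\log n)$ time.*

*Proof.* Each quadrant starts with one corner. As $F_i(t)$ only shrinks, a corner stays alive until it leaves $F_i(t)$, and it never returns.

Inserting a point $(x,y)$ removes the corners $(\xi,\eta)$ of its quadrant with $\xi>|x|$ and $\eta>|y|$. These are consecutive on the staircase. If there are any, let $\xi^*$ and $\eta^*$ be their largest first and second coordinates. The only possible new corners are $(|x|,\eta^*)$ and $(\xi^*,|y|)$. A balanced search tree for each staircase gives the time bound. ∎

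## 4 New algorithm

We now solve the prefix problem. For a corner $a$, let $\tau(a)$ be the last time at which it is alive. Let $\operatorname{val}(a)$ be the largest area of a rectangle that is free at time $\tau(a)$ and whose pair of extents in the quadrant of $a$ is dominated by $a$.

**Lemma 3.** *For every $t$, we have $A_t=\max\{\operatorname{val}(a):\tau(a)\ge t\}$.*

*Proof.* A rectangle that is free at a time $\tau(a)\ge t$ is free at time $t$. So the maximum is at most $A_t$.

Conversely, take a largest rectangle that is free at time $t$. Choose four corners, alive at time $t$, that dominate its four pairs of extents. Let $a$ be one of them with smallest $\tau(a)$. All four are still alive at time $\tau(a)$, so the rectangle is free at that time, and $\operatorname{val}(a)\ge A_t$. ∎

It therefore suffices to compute $O(n)$ values. We describe the computation for the corners of quadrant 1. The other quadrants are handled by reflection.

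Build a segment tree $\mathcal T$ whose leaves are the times $0,\dots,n$. The list $L_i(v)$ of a node $v$ contains the corners of quadrant $i$ that are alive throughout the time interval of $v$, but not throughout that of its parent. Each corner is in $O(\log n)$ lists, so
$$\sum_{v}\sum_{i}\bigl(1+|L_i(v)|\bigr)=O(n\log n).\tag{1}$$
The corners in a list are alive simultaneously. Hence they form a staircase, and we store them in sorted order.

The *region* of a list consists of the pairs of extents that are dominated by one of its corners or have a zero coordinate. Pairs with a zero coordinate always belong to $F_i(t)$. Thus $F_i(t)$ is the union of the regions of the lists $L_i(v)$, where $v$ ranges over the path from the root to the leaf $t$.

For lists $L_2,L_3,L_4$ of quadrants $2,3,4$, define:

* $f(\ell)$, the largest $u$ with $(\ell,u)$ in the region of $L_2$;
* $g(d)$, the largest $r$ with $(r,d)$ in the region of $L_4$;
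* $h(\ell)$, the largest $d$ with $(\ell,d)$ in the region of $L_3$;
* $\bar h(d)$, the largest $\ell$ with $(\ell,d)$ in the region of $L_3$.

These are nonincreasing step functions. A function defined by a list $L$ has at most $|L|+2$ steps and can be evaluated in $O(\log n)$ time. Note that $d\le h(\ell)$ if and only if $\ell\le\bar h(d)$.

For a corner $a=(r_0,u_0)$ of quadrant 1, put
$$\operatorname{best}(a;L_2,L_3,L_4)=\max_{d\le h(\ell)}\ \bigl(\ell+\min\{r_0,g(d)\}\bigr)\bigl(d+\min\{u_0,f(\ell)\}\bigr).\tag{2}$$
This is the largest area of a rectangle whose first pair is dominated by $a$ and whose other pairs lie in the three regions. Consequently,
$$\operatorname{val}(a)=\max_{v_2,v_3,v_4}\operatorname{best}\bigl(a;L_2(v_2),L_3(v_3),L_4(v_4)\bigr),\tag{3}$$
where $v_2,v_3,v_4$ range independently over the path from the root to the leaf $\tau(a)$.

Exchanging the coordinate axes swaps $\ell$ with $d$, $r$ with $u$, $L_2$ with $L_4$, and $h$ with $\bar h$. We use this symmetry several times.

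We start with queries that involve one list. A *single query* asks for
$$\max_{d\in J}\ (\alpha+g(d))(\beta+d),$$
where $J$ is an interval and $\alpha,\beta\ge0$. The same name is used with $f$, $h$ or $\bar h$ in place of $g$.

**Lemma 4.** *A list $L$ can be preprocessed in $O((1+|L|)\log^2 n)$ time so that a single query takes $O(\log^2 n)$ time.*

*Proof.* The expression is nondecreasing on each step of $g$. Hence its maximum is attained at $\max J$ or at the last element $d_j$ of a step, with $d_j\in J$. At $d_j$ its value is
$$\alpha\beta+\alpha d_j+\beta g(d_j)+d_jg(d_j).$$
Up to the constant $\alpha\beta$, this is a linear function of the point $(d_j,\,g(d_j),\,d_jg(d_j))$. Build a balanced tree on the steps, and store at each node the structure of [8] for its points. A query uses $O(\log n)$ nodes. ∎

We preprocess all lists of $\mathcal T$ in this way. By (1), this takes $O(n\log^3 n)$ time.

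### 4.1 Interaction between two lists

We need maxima of submatrices of an inverse Monge matrix, without paying for its dimensions. The next lemma is a batched variant of the submatrix-maximum structure of Kaplan, Mozes, Nussbaum and Sharir [11], who also applied their structure to empty rectangles. Here and below, $k$ and $m$ are bounded by a polynomial in $n$.

**Lemma 5.** *Let $M$ be an inverse Monge matrix whose rows are partitioned into $k$ groups of consecutive rows. For a row interval $I$ and a column interval $J$, write $M(I,J)$ for the maximum of $M$ on $I\times J$. Suppose that $M(I,J)$ can be computed in $O(\log^2 n)$ time whenever $I$ lies within one group. Then any $m$ given values $M(I,J)$ can be computed in $O((k+m)\log^3 n)$ total time.*

*Proof.* We first observe that contracting intervals preserves the inverse Monge property. Let $I$ precede $I'$ and let $J$ precede $J'$. Choose $(i,j')\in I\times J'$ and $(i',j)\in I'\times J$ attaining the maxima of these two submatrices. Then
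$$M(I,J)+M(I',J')\ge M(i,j)+M(i',j')\ge M(i,j')+M(i',j)=M(I,J')+M(I',J).$$

Build a balanced tree on the groups. Split the row interval of each query into at most two partial groups and $O(\log n)$ nodes. The partial groups are evaluated directly.

Consider a node with $k'$ groups that receives $m'\ge1$ queries. The ends of their column intervals cut the columns into $O(m')$ intervals. Contracting these intervals and the $k'$ groups gives an inverse Monge matrix whose entries can be evaluated in $O(\log^2 n)$ time. SMAWK finds its column maxima in $O((k'+m')\log^2 n)$ time. Each query at the node now asks for the maximum of a range of column maxima, which a balanced tree reports in $O(\log n)$ time.

The sum of $k'+m'$ over all nodes is $O((k+m)\log n)$, and the bound follows. ∎

There are two kinds of queries on a pair of lists. An *adjacent query* on $L_3,L_4$ asks for
$$\max_{d\in J}\ \bigl(\bar h(d)+g(d)\bigr)(\beta+d),$$
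where $J$ is an interval and $\beta\in U$. Adjacent queries on $L_2,L_3$ are defined by exchanging the axes. An *opposite query* on $L_2,L_4$ asks for the maximum of
$$\Phi(\ell,d)=\bigl(\ell+g(d)\bigr)\bigl(f(\ell)+d\bigr)$$
over a product $I\times J$ of intervals.

**Lemma 6.** *Consider two preprocessed lists, the shorter of which has $k-1$ corners. A batch of $m$ adjacent or opposite queries on them can be answered in $O((k+m)\log^3 n)$ time.*

*Proof.* Adding a function of the row alone, or of the column alone, preserves the inverse Monge property. Moreover, the product of a function of the row and a function of the column is inverse Monge if both are nondecreasing or both are nonincreasing.

For adjacent queries, take
$$M(d,\beta)=\bigl(\bar h(d)+g(d)\bigr)\beta+\bigl(\bar h(d)+g(d)\bigr)d,$$
with the rows $d$ in increasing order and the columns $\beta\in U$ in decreasing order. This matrix is inverse Monge. Let the groups be the $O(k)$ steps of the function, $\bar h$ or $g$, that belongs to the shorter list. Within a group that function is a constant $\alpha$. Over an interval of columns, the largest $\beta$ is best. Hence a submatrix maximum within a group is a single query on the other list, and Lemma 5 applies.

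For opposite queries, expand
$$\Phi(\ell,d)=\ell f(\ell)+d\,g(d)+\ell d+f(\ell)g(d).$$
This shows that $\Phi$ is inverse Monge when $\ell$ and $d$ are both in increasing order. By symmetry, assume that $L_2$ is the shorter list, and let the groups be the steps of $f$. If $I$ lies within a step, the best choice is $\ell=\max I$. The maximum over $I\times J$ is then a single query on $L_4$, with $\alpha=\max I$ and $\beta=f(\max I)$. Again Lemma 5 applies. ∎

### 4.2 Interaction between three lists

We now evaluate (2). We call adjacent and opposite queries *pair queries*.

**Lemma 7.** *Let $L_2,L_3,L_4$ be preprocessed lists, the shortest of which has $k-1$ corners. For any $m$ corners $a$ of quadrant 1, the values $\operatorname{best}(a;L_2,L_3,L_4)$ can be computed with $O(k+m\log n)$ pair queries on these lists and $O((k+m)\log^2 n)$ additional time. All pair queries can be generated before any of them is answered.*

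*Proof.* Fix $a=(r_0,u_0)$, and put
$$\ell_0=\max\{\ell:f(\ell)\ge u_0\},\qquad d_0=\max\{d:g(d)\ge r_0\}.$$
Both exist, because $f(0)$ and $g(0)$ are extents of $R_0$. We cover the domain of (2) by three parts.

*The part $\ell\le\ell_0$.* Here the second factor of (2) is $d+u_0$. For a fixed $d$, the best choice is $\ell=\min\{\ell_0,\bar h(d)\}$. We must therefore maximize
$$\bigl(\min\{\ell_0,\bar h(d)\}+\min\{r_0,g(d)\}\bigr)(d+u_0)$$
over all $d$. The first minimum equals $\ell_0$ for $d\le h(\ell_0)$, and $\bar h(d)$ afterwards. The second equals $r_0$ for $d\le d_0$, and $g(d)$ afterwards. These two thresholds cut the range of $d$ into at most three intervals. On an interval where both minima are the constants, we take the largest $d$. Where exactly one is, we use a single query. Where neither is, we use an adjacent query.

*The part $d\le d_0$.* This is symmetric.

*The part $\ell>\ell_0,\ d>d_0$.* Here the objective is $\Phi$, and the domain is
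$$Z=\{(\ell,d):\ \ell>\ell_0,\ \ d_0<d\le h(\ell)\}.$$
The boundary of $Z$ may have many steps, so we use a structure shared by all the corners $a$.

By exchanging the axes if necessary, assume that $L_2$ or $L_3$ is a shortest list. Define the *basic intervals* to be the steps of $f$ in the first case, and the steps of $h$ in the second. There are $O(k)$ of them. For a nonempty interval $I$ of values of $\ell$, define
$$\operatorname{cap}(I)=\{(\ell,d):\ \ell\in I,\ \ h(\max I)<d\le h(\ell)\},$$
and let $c(I)$ be the maximum of $\Phi$ on $\operatorname{cap}(I)$. We use two properties of caps.

(i) *If $I$ lies within a basic interval, then $c(I)$ needs at most one pair query.* If $h$ is constant on $I$, the cap is empty. Otherwise $f$ has a constant value $\beta$ on $I$. The values of $d$ occurring in the cap form the interval $J=(h(\max I),\,h(\min I)]$. For $d\in J$ we have $\min I\le\bar h(d)<\max I$, so the best $\ell$ for this $d$ is $\bar h(d)$. Therefore
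$$c(I)=\max_{d\in J}\bigl(\bar h(d)+g(d)\bigr)(\beta+d),$$
which is an adjacent query.

(ii) *If $I$ is split into intervals $I_1,\dots,I_q$, then $c(I)$ is the maximum of $c(I_1),\dots,c(I_q)$ and the answers to $q$ opposite queries.* Indeed, since $h$ is nonincreasing,
$$\operatorname{cap}(I)=\bigcup_{j=1}^q\Bigl(\operatorname{cap}(I_j)\ \cup\ I_j\times\bigl(h(\max I),\,h(\max I_j)\bigr]\Bigr).$$

Build a balanced tree on the basic intervals, and associate with each node the union of the intervals below it. By (i) at the leaves and (ii) at the internal nodes, the values $c(\cdot)$ of all nodes are obtained with $O(k)$ pair queries.

Now return to the corner $a$, and let $I=\{\ell>\ell_0:h(\ell)>d_0\}$. This is an interval. If it is empty, so is $Z$. Otherwise,
$$Z=\operatorname{cap}(I)\ \cup\ I\times\bigl(d_0,\,h(\max I)\bigr].$$
The second set is handled by one opposite query. Split $I$ into $O(\log n)$ node intervals and at most two parts of basic intervals. By (i) and (ii), we obtain $c(I)$ from the node values and $O(\log n)$ further pair queries.

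Apart from pair queries, each corner uses $O(1)$ single queries and $O(\log n)$ binary searches. The tree uses $O(k)$ binary searches. This gives the stated bounds. The answers to pair queries are used only in taking maxima, so no query depends on the answer to another. ∎

### 4.3 Putting things together

The remaining step is to charge each interaction to the deepest node involved.

**Lemma 8.** *The prefix problem can be solved in $O(n\log^7 n)$ time.*

*Proof.* Compute the corners, the tree $\mathcal T$, and the structures of Lemma 4.

Call an ordered triple $(v_2,v_3,v_4)$ of nodes, not necessarily distinct, *aligned* if they lie on one root-to-leaf path. Define aligned pairs in the same way. Following (3), send each corner $a$ of quadrant 1 to the $O(\log^3 n)$ triples on the path to $\tau(a)$. Apply Lemma 7 to every aligned triple and the corners sent to it.

The sum of the parameters $m$ over all triples is $O(n\log^3 n)$. The parameter $k$ of a triple is at most one plus the size of the list taken from its deepest node. Each node is the deepest node of $O(\log^2 n)$ aligned triples. By (1), the sum of the parameters $k$ is also $O(n\log^3 n)$. In total, Lemma 7 generates $O(n\log^4 n)$ pair queries and spends $O(n\log^5 n)$ additional time.

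Collect the pair queries from all triples, and sort them by the pair of lists they address. Answer each batch with Lemma 6. The two lists of a batch belong to an aligned pair of nodes, and each node is the deeper node of $O(\log n)$ aligned pairs. By (1), the parameters $k$ of all batches sum to $O(n\log^2 n)$. Thus the batches take
$$O\bigl((n\log^2 n+n\log^4 n)\log^3 n\bigr)=O(n\log^7 n)$$
time.

We can now finish the computations of Lemma 7 and obtain $\operatorname{val}(a)$ from (3). We repeat this for the other three quadrants. By Lemma 3, taking suffix maxima over time gives $A_0,\dots,A_n$. ∎

Lemmas 1 and 8 give our main results.

**Theorem 9.** *A largest empty box amid $n$ points in a box in $\mathbb R^3$ can be found deterministically in $O(n^2\log^7 n)$ time.*

**Theorem 10.** *Given a sequence of $n$ points in a rectangle, a largest empty rectangle for each of its prefixes can be found deterministically in $O(n\log^9 n)$ total time.*

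## 5 A barrier to further improvement

The prefix problem handles one bottom height in near-linear time. The following reduction indicates that allowing all six faces to move makes the problem harder. Maximum-weight triangle is closely related to all-pairs shortest paths [13].

**Proposition 11.** *Finding a maximum-weight triangle in a complete tripartite graph, with $N$ vertices in each part and integer weights in $[0,W]$, reduces in $O(N^2)$ time to finding a largest empty box amid $3N^2$ points.*

*Proof.* Write the weights as $w_1(b,c)$, $w_2(a,c)$ and $w_3(a,b)$, with $a,b,c\in\{1,\dots,N\}$. Let $K=N^2+W$ and $\delta=1/(CK^3)$, where $C$ is a sufficiently large constant. Put $t_0=1/4$, put $t_j=1/2+\delta j$ for $j\ge1$, and define
$$\xi_i(j,j')=\tfrac12-\tfrac{\delta}{2}(j+j')+\delta^2\Bigl(\tfrac38(j-j')^2+w_i(j,j')\Bigr).$$
Each $\xi_i$ is less than $1/2$ and decreases in both arguments. In the box $B=[-1/2,t_N]^3$, place all points
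$$(-\xi_1(b,c),\,t_{b-1},\,t_{c-1}),\qquad(t_{a-1},\,-\xi_2(a,c),\,t_{c-1}),\qquad(t_{a-1},\,t_{b-1},\,-\xi_3(a,b)).$$

Consider the box
$$X(a,b,c)=[-\xi_1(b,c),t_a]\times[-\xi_2(a,c),t_b]\times[-\xi_3(a,b),t_c].$$
A point of the first family with indices $b',c'$ could lie in its interior only if $b'\le b$, $c'\le c$ and $\xi_1(b',c')<\xi_1(b,c)$. This is impossible. The other families are symmetric, so the box is empty.

The coefficients of $\delta$ in its side lengths are $a-\frac{b+c}2$, $b-\frac{a+c}2$ and $c-\frac{a+b}2$. Their sum is zero. The sum of their pairwise products is $-\frac38\bigl((a-b)^2+(b-c)^2+(a-c)^2\bigr)$. Hence the volume of the box is
$$1+\delta^2\bigl(w_1(b,c)+w_2(a,c)+w_3(a,b)\bigr)+O(\delta^3K^3),$$
and for large $C$ the error term is less than $\delta^2/3$ in absolute value.

A largest empty box therefore has volume above $0.99$, so it contains $[-1/3,1/3]^3$. Its three upper coordinates lie in $(t_{a-1},t_a]$, $(t_{b-1},t_b]$ and $(t_{c-1},t_c]$ for some $a,b,c$. The three points with these indices force it to lie within $X(a,b,c)$. Since the weights are integers, $(a,b,c)$ is a triangle of maximum weight. ∎

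## 6 Conclusions

A largest empty box in three dimensions can be found in near-quadratic time, and the planar problem can be solved for all prefixes of a sequence in near-linear time. We have not tried to minimize the logarithmic factors. The main remaining question is whether the three-dimensional problem admits an $O(n^{2-\varepsilon})$-time algorithm, and in particular whether the exponent $3/2$ can be reached. Our method does not improve the bounds of [4] in dimension four or higher. When the dimension is part of the input, the problem is W[1]-hard with respect to the dimension [10].
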